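# A short proof of the formal integrability criterion for relative algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandes and Smilde proved that a 1-integrable relative algebroid whose Spencer groups $H^{k,2}$ all vanish is formally integrable. We prove this in full generality, directly from the definitions, in under a page. The Spencer differential is composition with the structure derivation $D$. The obstruction to prolonging a second time is itself a composite $E'\circ D'$, where $D'\circ D=0$. It is therefore a cocycle because composition is associative.

## 1. The theorem and what is new

Relative algebroids were introduced by Fernandes and Smilde [FS] as a common framework for Lie algebroids, PDEs and Bryant's structure equations [Br]. Their main result is the following criterion [FS, Theorem 1 and Theorem 3.10]. All terms are defined in §2.

> **Theorem.** Let $D$ be an algebroid relative to a submersion or, more generally, to a foliation, with tableau map $\tau$. If $D$ is 1-integrable and $H^{k,2}(\tau)=0$ for all $k\ge 0$, then $D$ is formally integrable.
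>
> More precisely, if $D$ is 1-integrable and $H^{k,2}(\tau)=0$ for $0\le k<r$, then $D$ is $(r+1)$-integrable.

The data are smooth, and $\tau$ need not be injective or of constant rank.

**Previous work.** For PDEs the criterion is Goldschmidt's [G, Theorem 8.1], following work of Spencer and Quillen [Q] on linear systems. See [BCG] and [Y] for later accounts, and [CCS] for a version for Pfaffian fibrations. These results concern tableaux of linear maps. The tableau of a relative algebroid consists of derivations, and there is in general no manifold of independent variables.

The only earlier proof of the Theorem that I know is that of [FS]. The subsequent exposition [S] deliberately avoids tableaux. Besides identifying the tableau of the prolongation, the proof in [FS] has three parts.

1. It introduces a second invariant, the *curvature* of a section of torsion-free lifts. It shows that the curvature is a Spencer cocycle by passing from derivations to brackets and computing with the Bott connection and Jacobi identities (§2.5, Lemma 2.20).
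2. It proves a *Fundamental Theorem of Prolongation*, which identifies the curvature class with the torsion class of the prolongation. This uses an auxiliary flat Ehresmann connection and the induced splitting of the derivation bundles (Theorem 3.8).
3. It imports two regularity results, [G, Proposition 3.5] and an adaptation of [Y, Lemma 1.5.6] (Lemmas 3.11 and 3.12).

**What is new.** Parts 1 and 2, the core of that proof, are unnecessary. We replace them by the pointwise identity
$$\delta(E'\circ D')=(E'\circ D')\circ D=E'\circ(D'\circ D)=0 .$$
No curvature, comparison theorem, bracket or auxiliary connection appears. Part 3 becomes a rank count on one three-term complex, which we carry out in full. We take only definitions from [FS], and we use no result from the formal theory of PDEs. The statements in parts 1 and 2 follow afterwards in three lines (§4).

**Credit.** Induction on the order of prolongation and the use of semicontinuity of rank are classical [G, Y]. That torsion identities should come from $d^2=0$ is familiar from exterior differential systems [BCG]. Our key formula (2) is, in degree one, the computation in [FS, Proposition 2.13]. The simplification comes from using it in degree two, on the torsion of the prolongation itself.

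The introduction of [FS] states two further theorems. Theorem 3, the dictionary with PDEs, is verified in §5 for completeness. Theorem 2, on analytic realizations, is deduced there from Cartan–Kähler theory via [Br] and is not reproved here.

## 2. Definitions

The notions below are those of [FS], in lighter notation. Dimensions and ranks may differ between connected components.

### Relative algebroids

Let $\mathcal F\subset TM$ be a foliation, and let $B\to M$ be a vector bundle with a flat $\mathcal F$-connection $\nabla$. Let $\Omega$ be the sheaf of sections of $\Lambda B^*$, and let $\Omega_\flat\subset\Omega$ be the subsheaf of parallel forms.

Locally there are coordinates $(x^\mu,y^\varrho)$, with $\mathcal F$ spanned by the $\partial_{y^\varrho}$, and a parallel frame $e_i$ with dual coframe $\theta^i$. Then $\Omega$ consists of the forms $\sum f_I(x,y)\theta^I$, and $\Omega_\flat$ of those whose coefficients do not depend on $y$.

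A **relative algebroid** is an $\mathbb R$-linear sheaf map $D:\Omega_\flat\to\Omega$ of degree one such that
$$D(\alpha\wedge\beta)=D\alpha\wedge\beta+(-1)^{|\alpha|}\alpha\wedge D\beta .$$
An algebroid relative to a submersion $p:M\to N$ is the case $\mathcal F=\ker dp$, $B=p^*A$, where the parallel germs are the pullbacks of germs of sections of $\Lambda A^*$.

### Derivations at a point

An **$l$-derivation at $m$** of $\Omega$, or of $\Omega_\flat$, is a linear map $K$ from germs at $m$ to $\Lambda B_m^*$ that raises degree by $l$ and satisfies
$$K(\alpha\wedge\beta)=K\alpha\wedge\beta(m)+(-1)^{l|\alpha|}\alpha(m)\wedge K\beta .$$
Like a tangent vector, it is determined by its values on the generators, and these can be chosen freely:
$$K=\sum_\mu Kx^\mu\wedge\partial_{x^\mu}+\sum_\varrho Ky^\varrho\wedge\partial_{y^\varrho}+\sum_i K\theta^i\wedge\iota_{e_i}\qquad\text{at } m. \tag{1}$$
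Here the partial derivatives act on coefficients, and for $\Omega_\flat$ the middle sum is absent. So the $l$-derivations of $\Omega$ and of $\Omega_\flat$ form vector bundles $\mathcal D^l$ and $\mathcal D^l_\flat$ over $M$.

Call $K\in\mathcal D^l$ **vertical** if it vanishes on $\Omega_\flat$, that is, if only the middle sum in (1) is present. The vertical derivations form the subbundle $\Lambda^lB^*\otimes\mathcal F\subset\mathcal D^l$, where $\omega\otimes X$ acts as $\omega\wedge\nabla_X$.

### Spencer cohomology

The **tableau map** $\tau:\mathcal F\to\mathcal D^1_\flat$ and the **Spencer differential** $\delta:\Lambda^lB^*\otimes\mathcal F\to\mathcal D^{l+1}_\flat$ are the smooth bundle maps given by
$$\tau(X)\alpha=\nabla_X(D\alpha),\qquad \delta(\omega\otimes X)=\omega\wedge\tau(X).$$
Thus $\delta(\omega\otimes X)\alpha=\omega\wedge\nabla_X(D\alpha)$. In other words,
$$\boxed{\ \delta K=K\circ D\quad\text{for every vertical }K.\ } \tag{2}$$

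At each point put $g_0=\mathcal F$, and define recursively
$$g_{k+1}=\ker\big(\delta|_{B^*\otimes g_k}\big),$$
$$\delta:\Lambda^lB^*\otimes g_{k+1}\to\Lambda^{l+1}B^*\otimes g_k,\qquad \omega\otimes\xi\mapsto\omega\wedge\xi .$$
(In [FS], $g_k$ is written $\tau^{(k)}$.) Then $\delta\delta(\omega\otimes\xi)=\omega\wedge\delta\xi=0$, and pointwise
$$H^{k,2}(\tau)=\ker\big(\delta|_{\Lambda^2B^*\otimes g_k}\big)\,\big/\,\delta(B^*\otimes g_{k+1}).$$

### Lifts and torsion

A **lift** of $D$ at $m$ is an element $E\in\mathcal D^1_m$ with $E\alpha=(D\alpha)(m)$ for all $\alpha\in\Omega_\flat$. In (1) only the $Ey^\varrho$ remain free, so the lifts form an affine bundle $L\to M$ modelled on $B^*\otimes\mathcal F$.

The **torsion** of $E$ is $E\circ D$. It is a 2-derivation of $\Omega_\flat$ at $m$. Indeed, on expanding $E(D(\alpha\wedge\beta))$, the two cross terms
$$(-1)^{|\alpha|+1}(D\alpha)(m)\wedge E\beta\qquad\text{and}\qquad(-1)^{|\alpha|}E\alpha\wedge(D\beta)(m)$$
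cancel because $E$ is a lift. By (1) the torsion depends smoothly on $E$, and by (2)
$$(E+\xi)\circ D=E\circ D+\delta\xi\qquad(\xi\in B^*\otimes\mathcal F). \tag{3}$$

### Prolongation

Let
$$M'=\{E\in L: E\circ D=0\}.$$
The algebroid $D$ is **1-integrable** if $M'$ is a submanifold of $L$ and the projection $\pi:M'\to M$ is a surjective submersion. Its **prolongation** is then the algebroid $D'$ relative to $\pi$, on the bundle $\pi^*B$, defined by
$$(D'\beta)(E)=E\beta\qquad(\beta\in\Omega,\ E\in M').$$

Objects attached to $D'$ carry a prime. We suppress $\pi^*$ on forms, so that $\Omega'_\flat=\Omega$, and we have $\mathcal F'=\ker d\pi$. The points of $M'$ are lifts and have zero torsion. These two facts say exactly that
$$D'\alpha=D\alpha\quad\text{and}\quad D'(D\alpha)=0\qquad\text{on } M',\ \text{for all }\alpha\in\Omega_\flat . \tag{4}$$

Finally, $D$ is **$(r+1)$-integrable** if it is 1-integrable and $D'$ is $r$-integrable. It is **formally integrable** if it is $r$-integrable for all $r$.

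## 3. Proof of the Theorem

Assume that $D$ is 1-integrable. In Steps 1 and 2, fix $E\in M'$ and put $m=\pi(E)$.

**Step 1. The Spencer complexes of $D'$ are those of $D$, shifted by one.**

By (3), the fibre of $\pi$ through $E$ is the affine space $E+g_1$. Hence $\mathcal F'_E=g_1$. Along this fibre $\pi^*B$ is the constant bundle $B_m$ with its trivial connection. So for $\xi\in g_1$ and $\beta\in\Omega$,
$$\tau'(\xi)\beta=\frac{d}{dt}\Big|_{t=0}(D'\beta)(E+t\xi)=\frac{d}{dt}\Big|_{t=0}(E+t\xi)\beta=\xi\beta .$$
Thus $\delta'(\omega\otimes\xi)=\omega\wedge\xi$. This is the map $\delta:\Lambda^lB^*\otimes g_1\to\Lambda^{l+1}B^*\otimes\mathcal F$, followed by the inclusion of the vertical derivations. The recursive definitions now give
$$g'_k=g_{k+1},\qquad H^{k,2}(\tau')_E=H^{k+1,2}(\tau)_m\qquad(k\ge0).$$

**Step 2. The torsion of every lift of $D'$ is a vertical cocycle.**

Let $E'$ be any lift of $D'$ at $E$. Its torsion $T=E'\circ D'$ is a 2-derivation of $\Omega$ at $m$. Let $\alpha\in\Omega_\flat$. Since $D\alpha\in\Omega=\Omega'_\flat$ and $E'$ lifts $D'$, (4) gives
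$$T\alpha=E'(D\alpha)=(D'D\alpha)(E)=0 .$$
So $T$ is vertical, that is, $T\in\Lambda^2B^*_m\otimes\mathcal F_m$. By (2) and (4),
$$\delta T=T\circ D=E'\circ(D'\circ D)=0 .$$

**Step 3. If $H^{0,2}(\tau)=0$, then $D'$ is 1-integrable.**

Consider the smooth maps of vector bundles over $M'$
$$\pi^*B^*\otimes\mathcal F'\ \xrightarrow{\ \delta'\ }\ \pi^*(\Lambda^2B^*\otimes\mathcal F)\ \xrightarrow{\ \delta\ }\ \pi^*\mathcal D^3_\flat .$$
By Step 1, this is pointwise the complex that defines $H^{0,2}(\tau)$. Hence $\operatorname{im}\delta'=\ker\delta$, and $\operatorname{rank}\delta'+\operatorname{rank}\delta$ equals the rank of the middle bundle. Near any point neither rank can be smaller than at that point, so both are locally constant. Therefore $\ker\delta'$ and $\operatorname{im}\delta'$ are subbundles, and $\delta'$ has a smooth right inverse $h$ defined on $\operatorname{im}\delta'$.

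Take any smooth local section $\ell$ of the affine bundle $L'\to M'$. By Step 2, its torsion $T$ is a smooth section of $\ker\delta=\operatorname{im}\delta'$. By (3) applied to $D'$, the lift $\ell+\eta$ has torsion $T+\delta'\eta$. So over the domain of $\ell$, the set of torsion-free lifts of $D'$ is
$$M''=\ell-hT+\ker\delta' .$$
Thus $M''$ is an affine subbundle of $L'$. In particular it is a submanifold, and $M''\to M'$ is a surjective submersion.

**Conclusion.** We prove the second statement of the Theorem by induction on $r$, for all relative algebroids at once. The case $r=0$ is the hypothesis. For $r\ge1$, Step 3 shows that $D'$ is 1-integrable, and Step 1 shows that $H^{k,2}(\tau')=0$ for $0\le k<r-1$. By induction $D'$ is $r$-integrable, so $D$ is $(r+1)$-integrable. The first statement follows by letting $r$ be arbitrary. ∎

## 4. The curvature results as corollaries

Steps 1 and 2 use no hypothesis on cohomology. They contain the two results of [FS] that we bypassed.

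A local section $s$ of $\pi$ defines a derivation $\tilde D=s^*\circ D'$ of $\Omega$, and [FS] call $\tilde D^2$ its curvature. The composite $E'=s(m)\circ s^*$ is a lift of $D'$ at $s(m)$, since $E'\beta=s(m)\beta=(D'\beta)(s(m))$ for $\beta\in\Omega$. Its torsion is
$$E'\circ D'=s(m)\circ\tilde D=(\tilde D^2)_m .$$
So the curvature is the torsion of one particular lift. By Step 2 it is a cocycle, which is [FS, Lemma 2.20]. Its class is the torsion class of $D'$, which is [FS, Theorem 3.8].

The computation given for Lemma 2.20 in [FS] checks only the symbol of the Spencer differential of the curvature, that is, its action on functions. For a general vertical $K$, this is weaker than $\delta K=0$. For example, take $M=\mathbb R$ with coordinate $y$, $\mathcal F=TM$, and $B$ trivial of rank four, with
$$D\theta^1=y\,\theta^1\wedge\theta^2,\qquad D\theta^2=D\theta^3=D\theta^4=0 .$$
For $K=(\theta^3\wedge\theta^4)\otimes\partial_y$, the derivation $\delta K$ kills the parallel functions, which are the constants. However, $(\delta K)\theta^1=\theta^1\wedge\theta^2\wedge\theta^3\wedge\theta^4\ne0$. Step 2 treats functions and forms together, so it also supplies the remaining component of that lemma.

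## 5. The case of PDEs

This section is not needed for the Theorem and claims no novelty. It verifies [FS, Theorem 3] by the standard coordinate computation.

Let $q:N\to X$ be a submersion, and let $R\subset J^kq$, $k\ge1$, be a submanifold whose relative algebroid is defined. This means that:

- the image $\bar R\subset J^{k-1}q$ of $R$ is a submanifold;
- $R\to\bar R$ and $\bar R\to X$ are submersions;
- total derivatives of functions vanishing on $\bar R$ vanish on $R$.

Use jet coordinates $x^i,u_I$, with $u$ vector-valued. Let $B$ be the pullback of $TX$, with coframe $\theta^i=dx^i$. The algebroid of $R$, relative to $R\to\bar R$, is
$$D\theta^i=0,\qquad Dx^i=\theta^i,\qquad Du_I=\sum_i u_{I+i}\,\theta^i\quad(|I|<k). \tag{5}$$

**Solutions.** A realization is a fibrewise isomorphism $\vartheta:TP\to B$, covering a map $\phi:P\to R$, with $d\vartheta^*=\vartheta^*D$ on $\Omega_\flat$. By (5), this says that
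$$d(\phi^*x^i)=\vartheta^*\theta^i,\qquad d(\phi^*u_I)=\sum_i\phi^*u_{I+i}\;d(\phi^*x^i)\quad(|I|<k).$$
The first equation makes $P\to X$ a local diffeomorphism and determines $\vartheta$ from $\phi$. After identifying $P$ locally with $X$, the second says that $\phi$ is the $k$-jet of a section. So germs of realizations modulo diffeomorphisms correspond bijectively to germs of solutions.

**Prolongation.** A lift of $D$ at $e\in R$ has $E\theta^i=0$ and $Ef=\sum_j v_j(f)\theta^j$, where the vectors $v_j\in T_eR$ satisfy
$$v_j(x^i)=\delta^i_j,\qquad v_j(u_I)=u_{I+j}(e)\quad(|I|<k).$$
Its torsion kills $x^i$ and $\theta^i$, and sends $u_I$ to $\sum_{i,j}v_j(u_{I+i})\,\theta^j\wedge\theta^i$. It therefore vanishes exactly when, for $|J|=k$, the value $v_j(u_J)$ depends only on the multi-index $J+j$. Call this value $u_{J+j}$.

The torsion-free lifts are thus the $(k+1)$-jets over $R$ whose total derivative vectors are tangent to $R$. That is,
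$$M'=J^{k+1}q\cap J^1R=R^{(1)}$$
inside $J^1(J^kq)$, which contains both $L$ and $J^{k+1}q$ as submanifolds. Hence $R$ is 1-integrable if and only if $D$ is. In that case $D'u_J=\sum_j u_{J+j}\theta^j$ for $|J|\le k$, so $D'$ is the algebroid (5) of $R^{(1)}$. By iteration, $R$ is formally integrable if and only if $D$ is.

Finally, $\mathcal F$ is the symbol of $R$, and for $\xi\in\mathcal F$ we have $\tau(\xi)u_I=\sum_i\xi(u_{I+i})\theta^i$. So $\delta$ is the classical Spencer differential, and §3 also proves Goldschmidt's criterion for these equations.
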